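\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Capa}{Cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Instantaneous coalescence]{Instantaneous coalescence of Markov particles\\ on general state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arratia's coalescing Brownian motions, started from every point of the line, occupy a locally finite set at each positive time. Evans, Morris and Sen extended this to a class of processes on compact spaces and to two non-compact examples, and asked for a general method in the non-compact case. We give one. For an arbitrary Feller process on a locally compact space $E$, let $M_t$ be the least measure that dominates all the transition probabilities at time $t$. We show that the mean number of particles at time $t$ lies between $M_t(E)$ and $64t^{-1}\int_0^tM_s(E)\,ds$, and we prove a local form of this estimate. In particular, the system is locally finite at all positive times whenever the transition densities with respect to an excessive Radon measure satisfy $\int_0^1\|p_s\|_\infty\,ds<\infty$. No symmetry, volume growth, lower bound or off-diagonal bound is needed, and the integral test is optimal. We also find the almost sure speed of coalescence, and give a variational condition that is necessary and sufficient for instantaneous coalescence of any Feller process.
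\end{abstract}
\maketitle

\section{Introduction}

Start a Brownian particle at each point of the line, let the particles move independently, and merge any two that meet. Arratia \cite{Arr79} showed that the survivors form a locally finite set at every positive time. His proof depends on the fact that the particles cannot change their order.

Evans, Morris and Sen \cite{EMS} studied motions for which no such order is available. Their general result \cite[Theorem 3.1]{EMS} concerns a symmetric Feller process on a compact metric space whose balls have volume comparable to the $d$-th power of the radius. They assume that the transition densities are continuous and obey the two-sided bounds of an $\alpha$-stable process, with $\alpha>d$, and conclude that only finitely many particles remain at positive times. They also treat Brownian motion on the unbounded Sierpinski gasket and stable processes of index greater than one on the line. Their arguments for these two cases are different, and they leave open the problem of finding a widely applicable technique for non-compact spaces.

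Their method pairs off nearby particles by the pigeonhole principle. It was adapted to random walks on the gasket by Berestycki, Garban and Sen \cite{BGS}, and extended by Raimond and Riabov \cite[Proposition 4.4]{RR} to count the particles that stay in a given compact set. Mountford, Ravishankar and Valle \cite{MRV} showed that coalescing stable processes have density $ct^{-1/\alpha}$, following the work of Bramson and Griffeath \cite{BG} on $\mathbb Z^d$. The estimates closest to ours are those of Hermon, Li, Yao and Zhang \cite{HLYZ}. For Markov chains with symmetric jump rates on a countable set, they bound the density of particles above and below in terms of time averages of return probabilities.

Our main result applies to every Feller process. Let $E$ be the state space, $(P_t)$ the transition semigroup, and $\Xi_t$ the set of sites occupied at time $t$ when the initial set is dense. Define the \emph{envelope} $M_t$ to be the least measure such that $P_t(y,\cdot)\le M_t$ for all $y\in E$. We prove that
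\begin{equation}\label{eq:intro}
M_t(E)\ \le\ \E[\#\Xi_t]\ \le\ \frac{64}{t}\int_0^tM_s(E)\,ds .
\end{equation}
Consequently, for $0<\gamma<1$, the number of particles is almost surely of order $t^{-\gamma}$ as $t\downarrow0$ if and only if $M_t(E)$ is. On a non-compact space the relevant statement is the local one. If $\Gamma_t:=\int_0^tM_u\,du$ is $\sigma$-finite and $B$ is open, then
\begin{equation}\label{eq:introlocal}
\E[\#(\Xi_t\cap B)]\le\frac{64}{t^2}\int_0^t\!\!\int_E P_s(y,B)\,\Gamma_t(dy)\,ds .
\end{equation}
The right side is the intensity of a system of \emph{independent} particles, so arrivals from far away require no separate argument. Theorem~\ref{T:density} is a slightly more flexible form of \eqref{eq:introlocal}.

Suppose, for example, that there are transition densities with respect to an excessive Radon measure and that $p_s(x,y)\le Cs^{-\gamma}$ for $s\le1$, where $\gamma<1$. We show in Section~\ref{S:instant} that this alone implies local finiteness from any initial set, as well as finiteness and continuity at time zero from a compact one. This contains Theorems 3.1, 5.1--5.3 and 6.1--6.3 of \cite{EMS}. It also covers stable-like processes on unbounded $d$-sets with $\alpha>d$ \cite{CK} and Brownian motion on the unbounded planar Sierpinski carpet \cite{BB}.

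Here is the idea of the proof. Build a finite coalescing system from independent paths, and join two labels by an edge if their independent paths meet before time $\delta$. At least one end of each edge has been absorbed by time $\delta$. If the edges can be weighted so that all labels have about the same weighted degree, then at most about half of the particles survive. We weight an edge by the time that the two paths spend together, divided by the mean density of all the independent particles at that place and time. With this normalization the expected degree of a particle, given its path, is essentially $\delta$, however the particles were arranged initially. The variances of the degrees add up to at most $2\delta\int_0^\delta M_u(E)\,du$, whatever the number of particles. Thus a fixed proportion of the particles disappears, up to an additive error, and we iterate over a geometric sequence of times. No collision probability has to be estimated.

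The last three sections show how far such results can go. Section~\ref{S:capacity} gives a necessary and sufficient condition for an arbitrary Feller process. It is a variational condition on the motion of two particles, and so it is less explicit than \eqref{eq:intro}. Section~\ref{S:symmetric} shows that, for symmetric processes with $p_s(x,x)$ comparable to a function $\phi(s)$, our density bound has the right order and $\int_0^1\phi<\infty$ is necessary as well as sufficient. Finally, one might hope that on a compact space it is enough that nearby particles meet quickly, which is the standing assumption of \cite{EMS}. Section~\ref{S:counter} disproves this, even for symmetric processes whose densities obey any prescribed non-integrable log-convex bound. We have not tried to optimize the numerical constants.

\section{Coalescing systems and their particle counts}\label{S:systems}

\subsection{Construction}

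Throughout, $E$ is a locally compact, second-countable Hausdorff space with a compatible metric $d$, and $X$ is a conservative Feller process on $E$ with c\`adl\`ag paths and semigroup $(P_t)$. We write $\nu(f)$ for $\int f\,d\nu$. Filtrations are completed.

Let $A=\{x_1,x_2,\dots\}$ be a finite or countable \emph{initial set}, and let $\xi_i$ be independent copies of $X$ started at the distinct points $x_i$. Put $\zeta_1=\xi_1$ and $\tau_1=\infty$. For $i>1$, let $\tau_i$ be the first time at which $\xi_i$ meets one of $\zeta_1,\dots,\zeta_{i-1}$. The path $\zeta_i$ follows $\xi_i$ until $\tau_i$, and afterwards follows the path it has met. The process $(\zeta_i)$ is strong Markov, and its law does not depend on the order in which the labels are treated \cite[Lemmas 2.1 and 2.2]{EMS}. In particular, every subfamily of the $\zeta_i$ is itself a coalescing system. Set
\[
\Xi_t:=\{\zeta_i(t):i\ge1\},\qquad \Xi_t(f):=\sum_{z\in\Xi_t}f(z),\qquad \rho_t(f):=\E[\Xi_t(f)].
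\]
The sets generated by the first $n$ labels increase to $\Xi_t$. Upper bounds on the measure $\rho_t$ therefore need only be proved for finite $A$. If $T_{ij}$ is the first meeting time of $\xi_i$ and $\xi_j$, $i\ne j$, then by construction
\begin{equation}\label{eq:cover}
\Xi_t(f)=\sum_i f(\xi_i(t))\one\{\tau_i>t\}
\qquad\text{and}\qquad \tau_i\wedge\tau_j\le T_{ij}.
\end{equation}

Under $\prob^{x,y}$, let $X$ and $Y$ be independent copies of the process started at $x$ and $y$. Let $T$ be their first meeting time, and $T^\eps$ the first time that they are within distance $\eps$. The pair is a Feller process, hence quasi-left-continuous, so
\begin{equation}\label{eq:qlc}
T^\eps\uparrow T\quad\text{almost surely as }\eps\downarrow0 .
\end{equation}

The set-valued process of \cite{EMS} is the closure of $\Xi_t$. Taking the closure does not affect finiteness or local finiteness. Assumption 2.4 of that paper is that
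\begin{equation}\label{eq:quick}
\lim_{y\to x}\prob^{x,y}\{T\le t\}=1\qquad\text{for all }x\in E,\ t>0 .
\end{equation}
It makes the law of their process depend only on the closure of $A$. We do not assume \eqref{eq:quick}.

\subsection{A variance bound}

The next result is a continuum version of Arratia's negative correlation inequality for coalescing random walks \cite[Lemma 1]{Arr81}. We prove it by a martingale form of the Efron--Stein argument.

\begin{proposition}\label{P:var}
If $A$ is finite and $f$ is bounded and Borel, then $\Var\Xi_t(f)\le\rho_t(f^2)$.
\end{proposition}

\begin{proof}
Let $\Phi_t(A)$ be the mean of $\Xi_t(f)$ for the initial set $A$, with $\Phi_t(\emptyset)=0$, and put
$S_t(A):=\sum_{x\in A}(\Phi_t(A)-\Phi_t(A\setminus\{x\}))^2$. We prove by induction on $\#A$ that
\begin{equation}\label{eq:varind}
\Var\Xi_t(f)+S_t(A)\le\rho_t(f^2),\qquad t\ge0.
\end{equation}
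For $t=0$ this is an equality.

Among the square-integrable martingales on $[0,t]$ that start at $0$, let $\mathcal H_i$ be the stable subspace generated by the martingales of $\xi_i$ alone (see \cite[Chapter IV]{Pro}). It is closed under stochastic integration and stopping. Martingales of different $\xi_i$ are independent and have no fixed discontinuities, so they have no common jumps and their covariation vanishes. Hence the $\mathcal H_i$ are orthogonal. Integration by parts shows that a product of bounded martingales, one for each $\xi_j$ with $j\in J$, lies after centering in $\bigoplus_{j\in J}\mathcal H_j$. By density, so does the martingale closed by any square-integrable function of $(\xi_j)_{j\in J}$.

Let $Z$ be the martingale closed by $\Xi_t(f)$, and let $Z^i$ be its counterpart for the system built without $\xi_i$. Put $\tau:=t\wedge\min_{i\ne j}T_{ij}$. After centering and stopping at $\tau$, the martingale $Z^i$ has no component in $\mathcal H_i$, so $Z$ and $Z-Z^i$ have the same component there. Therefore
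\[
\Var Z_\tau\le\sum_i\Var(Z_\tau-Z^i_\tau)=\E\sum_i(Z_\tau-Z^i_\tau)^2-S_t(A).
\]
By the strong Markov property, $Z_\tau=\Phi_{t-\tau}(\Xi_\tau)$ and $Z^i_\tau=\Phi_{t-\tau}(\{\xi_j(\tau):j\ne i\})$. These agree if $\xi_i(\tau)$ is shared with another particle. Thus
$\Var Z_\tau\le\E[S_{t-\tau}(\Xi_\tau)]-S_t(A)$.
At time $\tau$, either no time remains or there are fewer particles. So \eqref{eq:varind} applies to the restarted system, and gives
\[
\E[(Z_t-Z_\tau)^2]\le\rho_t(f^2)-\E[S_{t-\tau}(\Xi_\tau)].
\]
Adding the last two inequalities proves \eqref{eq:varind}.
\end{proof}

\begin{corollary}\label{C:01}
(a) For $t>0$ and Borel $B$, the set $\Xi_t\cap B$ is almost surely finite if $\rho_t(B)<\infty$, and almost surely infinite otherwise.

\noindent
(b) If $A$ is infinite and $\rho_t(E)<\infty$ for all $t>0$, then $\#\Xi_t/\rho_t(E)\to1$ almost surely as $t\downarrow0$.
\end{corollary}

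\begin{proof}
(a) Apply Chebyshev's inequality to the first $n$ particles and let $n\to\infty$.

(b) Both $\#\Xi_t$ and its mean are non-increasing in $t$, and tend to infinity as $t\downarrow0$. Consider a nonempty interval $\{t:k^2\le\rho_t(E)<(k+1)^2\}$. The supremum and infimum of $\#\Xi_t$ over it are monotone limits. Their means lie in $[k^2,(k+1)^2]$, and their variances are at most $(k+1)^2$ by Fatou's lemma. Each differs from $k^2$ by more than $k^{7/4}$ with probability $O(k^{-3/2})$. Now use the Borel--Cantelli lemma.
\end{proof}

\section{A bound on the density of particles}\label{S:density}

\begin{definition}
A $\sigma$-finite measure $\Gamma$ on $E$ is a \emph{$t$-majorant} if there are a measure $m$, a measurable family of measures $(H_u)$ and a Borel function $(u,y)\mapsto a_u(y)\ge0$ such that
\[
4m+\int_0^tH_u\,du\le\Gamma,\qquad \sup_y\int_0^ta_u(y)\,du\le1,
\]
and
\begin{equation}\label{eq:major}
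P_u(y,\cdot)\le H_u+a_u(y)\,m,\qquad 0<u\le t,\ y\in E.
\end{equation}
\end{definition}

A $t$-majorant is also an $s$-majorant for $s<t$. The basic example has $m=0$ and $H_u$ equal to the envelope
\[
M_u(B):=\sup\sum_kP_u(y_k,B_k),
\]
where the supremum is over finite Borel partitions $(B_k)$ of $B$ and points $y_k\in E$. By the Chapman--Kolmogorov equations $M_u$ is non-increasing in $u$, and hence measurable. So $\int_0^tM_u\,du$ is a $t$-majorant whenever it is $\sigma$-finite. The second term in \eqref{eq:major} will be useful for symmetric processes.

\begin{theorem}[Density bound]\label{T:density}
Let $\Gamma$ be a $t$-majorant. For every initial set and every lower semicontinuous $f\ge0$,
\[
\rho_t(f)\le\frac{64}{t^2}\int_0^t\Gamma(P_sf)\,ds .
\]
\end{theorem}

The theorem follows by iterating the next lemma.

\begin{lemma}\label{L:step}
Let $\Gamma$ be a $\delta$-majorant, let $A$ be finite, and let $f\in C_0(E)$ be non-negative. Then
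\[
\rho_\delta(f)\le\frac34\sum_{x\in A}P_\delta f(x)+\frac1{\delta^2}\int_0^\delta\Gamma(P_sf)\,ds .
\]
\end{lemma}

\begin{proof}
For $0\le s\le\delta$ put $h_s:=P_{\delta-s}f$ and $\nu_s:=\sum_iP_s(x_i,\cdot)$. Write
\[
F_i:=f(\xi_i(\delta)),\qquad R:=\sum_i\E[F_i]=\nu_s(h_s),\qquad I:=\int_0^\delta\Gamma(h_s)\,ds .
\]
We may assume that $I<\infty$. Fix a Borel function $\omega:E\to(0,1]$ with countably many values and $\Gamma(\omega)<\infty$. The family $(h_s)$ is compact in $C_0(E)$, hence equicontinuous. So, for $0<\eps\le1$, there is a countable Borel partition of $E$ into \emph{cells} of diameter at most $\eps$ such that, on each cell, $\omega$ is constant and every $h_s$ oscillates by at most $\eps\omega$. The letters $Q,Q'$ denote cells. Terms $o(1)$ refer to the limit $\eps\downarrow0$.

Put $c:=8/\delta$ and
\[
\psi_s(Q):=\frac1{\nu_s(Q)+c\,m(Q)},
\]
with $\psi_s(Q):=0$ if $\nu_s(Q)=0$. Then
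\begin{equation}\label{eq:avg}
\psi_s(Q)\,\nu_s(\one_Qh_s)\le h_s(y)+\eps\omega(y),\qquad y\in Q.
\end{equation}
For $i\neq j$ define a random measure on $[0,\delta]$ by
\[
L_{ij}(ds):=\sum_Q\psi_s(Q)\one\{\xi_i(s)\in Q,\ \xi_j(s)\in Q\}\,ds .
\]
Define $L_{ii}$ in the same way from $\xi_i$ and an independent copy of it. Writing $|L_{ij}|$ for the total mass, set
\[
D_i:=\sum_{j\ne i}|L_{ij}|,\qquad
B_i:=\sum_j\E\bigl[|L_{ij}|\,\big|\,\xi_i\bigr]
=\int_0^\delta\sum_Q\one\{\xi_i(s)\in Q\}\psi_s(Q)\nu_s(Q)\,ds .
\]

\smallskip\noindent
\textbf{Step 1: the conditional means.} We have $B_i\le\delta$, and \eqref{eq:avg} gives
\begin{equation}\label{eq:means}
\begin{split}
\sum_i\E[F_i(\delta-B_i)]&=\int_0^\delta\sum_Qc\,m(Q)\psi_s(Q)\nu_s(\one_Qh_s)\,ds\\
&\le\frac8\delta\int_0^\delta m(h_s)\,ds+o(1).
\end{split}
\end{equation}

\smallskip\noindent
\textbf{Step 2: the second moments.} For $0<\eta\le\delta$ let
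\[
V(\eta):=2\sum_{i,j}\E\Bigl[F_i\iint\one\{0<r-s\le\eta\}\,L_{ij}(ds)L_{ij}(dr)\Bigr],
\]
so that $V(\delta)=\sum_{i,j}\E[F_i|L_{ij}|^2]$. Fix $s<r$, put $u:=r-s$, and let $J_Q$ be the measure $\int_Q\nu_s(dy)P_u(y,\cdot)$. By independence and the Markov property, $V(\eta)/2$ is the integral over $\{0<r-s\le\eta\}$ of
\begin{equation}\label{eq:integrand}
\sum_{Q,Q'}\psi_s(Q)\,\psi_r(Q')\,J_Q(Q')\,J_Q(\one_{Q'}h_r).
\end{equation}
Let $\bar a_{s,u}(Q)$ be the $\nu_s$-average of $a_u$ over $Q$, or $0$ if $\nu_s(Q)=0$. By \eqref{eq:major},
\[
\psi_s(Q)J_Q(Q')\le H_u(Q')+\bar a_{s,u}(Q)\,m(Q').
\]
Insert this in \eqref{eq:integrand}. In the first term use $\sum_QJ_Q=\nu_r$ and \eqref{eq:avg}. In the second use $\psi_r(Q')m(Q')\le1/c$ and $J_Q(h_r)=\nu_s(\one_Qh_s)$. This bounds \eqref{eq:integrand} by
\[
H_u(h_r+\eps\omega)+\frac1c\sum_Q\bar a_{s,u}(Q)\,\nu_s(\one_Qh_s).
\]
Since $\int_0^\delta\bar a_{s,u}(Q)\,du\le1$, we obtain
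\begin{equation}\label{eq:V}
V(\delta)\le2\int_0^\delta\!\!\int_0^\delta H_u(h_r)\,du\,dr+\frac{\delta^2R}4+o(1).
\end{equation}
The same bound gives
\begin{equation}\label{eq:v}
V(\eta)\le v(\eta):=2\int_0^\delta\!\!\int_0^\eta\Bigl(H_u(h_s+\omega)+\frac{\|f\|_\infty}c\,\nu_s(a_u)\Bigr)du\,ds .
\end{equation}
The function $v$ is finite, does not depend on $\eps$, and tends to $0$ as $\eta\downarrow0$.

Given $\xi_i$, the summands of $D_i$ are independent, and $D_i-B_i$ has mean $-\E[|L_{ii}|\mid\xi_i]$. Hence
\[
\E[(D_i-B_i)^2\mid\xi_i]\le\sum_j\E\bigl[|L_{ij}|^2\,\big|\,\xi_i\bigr].
\]
By the Cauchy--Schwarz inequality,
\[
\sum_i\E[F_i|D_i-B_i|]\le\sqrt{RV(\delta)}\le\frac{\delta R}4+\frac{V(\delta)}\delta .
\]
Together with \eqref{eq:means} and \eqref{eq:V}, this yields
\begin{equation}\label{eq:regular}
\sum_i\E[F_i|D_i-\delta|]\le\frac{\delta R}2+\frac{2I}\delta+o(1).
\end{equation}

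\smallskip\noindent
\textbf{Step 3: little weight accumulates before a meeting.} Fix $i\ne j$ and $0<\eta\le\delta$. The measure $L_{ij}$ has no mass before the first time $T^\eps_{ij}$ at which $\xi_i$ and $\xi_j$ are within distance $\eps$. By \eqref{eq:qlc}, the event $\{T_{ij}\wedge\delta-T^\eps_{ij}\wedge\delta\le\eta\}$ has probability $1-o(1)$. On this event,
\[
L_{ij}([0,T_{ij}))^2\le2\iint\one\{0<r-s\le\eta\}\,L_{ij}(ds)L_{ij}(dr).
\]
Apply the Cauchy--Schwarz inequality on the event and on its complement, and use \eqref{eq:v}. We get
\[
\E[F_iL_{ij}([0,T_{ij}))]\le\|f\|_\infty^{1/2}\bigl(v(\eta)^{1/2}+v(\delta)^{1/2}o(1)\bigr).
\]
As $\eta$ is arbitrary, the left side is $o(1)$.

\smallskip\noindent
\textbf{Step 4: comparing survivors with absorbed particles.} If $\tau_i>\delta$ and $T_{ij}\le s\le\delta$, then $\tau_j\le s$ by \eqref{eq:cover}. Step 3 and the Markov property at time $s$ now give
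\begin{align*}
\sum_i\E[F_iD_i;\,\tau_i>\delta]
&\le\sum_{i\ne j}\E\int h_s(\xi_i(s))\one\{\tau_j\le s\}\,L_{ij}(ds)+o(1)\\
&=\sum_{i\ne j}\E\int h_s(\xi_j(s))\one\{\tau_j\le s\}\,L_{ij}(ds)+o(1)\\
&\le\sum_j\E[F_jD_j;\,\tau_j\le\delta]+o(1).
\end{align*}
The change in the middle line costs at most $\eps\sum_i\E[B_i]\le\eps\delta\,\#A$, because the two particles lie in the same cell. The last line uses the Markov property again, together with $L_{ij}=L_{ji}$. Now replace each $D_i$ by $\delta$, and use \eqref{eq:cover} and \eqref{eq:regular}. Letting $\eps\downarrow0$, we find that
\[
\delta\rho_\delta(f)\le\delta\bigl(R-\rho_\delta(f)\bigr)+\frac{\delta R}2+\frac{2I}\delta,
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:density}]
By monotone convergence we may take $A$ finite and $f\in C_0(E)$. Put $t_k:=(7/8)^kt$ and $R_k:=\rho_{t_k}(P_{t-t_k}f)$. Condition on $\Xi_{t_{k+1}}$, and apply Lemma~\ref{L:step} with $\delta=t_k/8$ to the function $P_{t-t_k}f$. This gives
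\[
R_k\le\frac34R_{k+1}+\frac{64}{t_k^2}\int_{t-t_k}^{t-t_{k+1}}\Gamma(P_sf)\,ds .
\]
The $R_k$ are bounded by $\|f\|_\infty\#A$, and $(3/4)^kt_k^{-2}=(48/49)^kt^{-2}\le t^{-2}$. Multiplying by $(3/4)^k$ and summing over $k\ge0$ gives the stated bound on $R_0=\rho_t(f)$.
\end{proof}

\section{Instantaneous coalescence and local finiteness}\label{S:instant}

This section contains three consequences of Theorem~\ref{T:density}. We write $\asymp$ between two quantities whose ratio stays bounded away from $0$ and $\infty$.

\begin{theorem}[Instantaneous coalescence]\label{T:finite}
(a) For every initial set and $t>0$,
\[
\E[\#\Xi_t]\le\frac{64}t\int_0^tM_s(E)\,ds .
\]
If $\int_0^1M_s(E)\,ds<\infty$, then, almost surely, $\Xi_t$ is finite for all $t>0$.

\noindent
(b) If $A$ is dense, then $\E[\#\Xi_t]\ge M_t(E)$.

\noindent
(c) Let $A$ be dense and $0<\gamma<1$. Then $\#\Xi_t\asymp t^{-\gamma}$ almost surely as $t\downarrow0$ if and only if $M_t(E)\asymp t^{-\gamma}$.
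\end{theorem}

The following hypothesis is convenient in examples.

\begin{assumption}\label{A:kernel}
There is a Radon measure $\mu$ with $\mu P_s\le\mu$ for all $s$. For $0<s\le1$ there are transition densities with respect to $\mu$ that satisfy $p_s(y,z)\le\frac12(k_s(y)+k_s(z))$, where $k\ge0$ is jointly Borel and
\[
G(t):=\sup_y\int_0^tk_s(y)\,ds<\infty,\qquad 0<t\le1 .
\]
\end{assumption}

One may take $k_s\equiv\|p_s\|_\infty$ whenever this is integrable. For a symmetric heat kernel one may take $k_s(y)=p_s(y,y)$, because $p_s(y,z)^2\le p_s(y,y)p_s(z,z)$. The assumption then only asks that $\int_0^1p_s(y,y)\,ds$ be bounded.

\begin{theorem}[Instantaneous local finiteness]\label{T:local}
(a) Suppose that for some $t_0>0$ there is a $t_0$-majorant $\Gamma$ such that
\begin{equation}\label{eq:far}
\int_0^b\Gamma(P_s\one_K)\,ds<\infty\qquad\text{for all compact $K$ and all $b<\infty$.}
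\end{equation}
Then for every initial set, almost surely, $\Xi_t$ is locally finite for all $t>0$.

\noindent
(b) Under Assumption~\ref{A:kernel} the conclusion of (a) holds, and
\[
\rho_t\le\frac{160\,G(t)}t\,\mu,\qquad0<t\le1 .
\]
\end{theorem}

\begin{theorem}[Compact initial sets]\label{T:zero}
Suppose that Assumption~\ref{A:kernel} holds, that $\int_0^1s^{-1}G(s)\,ds<\infty$, and that $A$ has compact closure $\bar A$. Then $\E[\#\Xi_t]<\infty$ for all $t>0$, and almost surely $\Xi_t\to\bar A$ in the Hausdorff metric as $t\downarrow0$.
\end{theorem}

If $\|p_s\|_\infty\le Cs^{-\gamma}$ with $\gamma<1$, then $G(t)=O(t^{1-\gamma})$, and both of the last two theorems apply. In the examples of \cite{EMS}, $\gamma$ equals $d/\alpha$, $\log3/\log5$ or $1/\alpha$.

\begin{proof}[Proof of Theorem~\ref{T:finite}]
(a) If the integral is finite, apply Theorem~\ref{T:density} with $f=1$ and $\Gamma=\int_0^tM_u\,du$. The second assertion follows because $\#\Xi_t$ is non-increasing.

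(b) We may assume that $\rho_t(E)<\infty$. For non-negative $f\in C_c(E)$ and $y\in A$ we have $P_tf(y)\le\rho_t(f)$. By the Feller property this extends to all $y\in E$, so $M_t\le\rho_t$.

(c) By Corollary~\ref{C:01}, the almost sure statement is equivalent to $\rho_t(E)\asymp t^{-\gamma}$. This follows from $M_t(E)\asymp t^{-\gamma}$ by (a) and (b). Conversely, if $\rho_t(E)\asymp t^{-\gamma}$, then (b) gives $M_t(E)=O(t^{-\gamma})$. By (a) there are then constants $c,C>0$ such that, for small $t$ and all $0<\theta<1$,
\[
ct^{1-\gamma}\le\int_0^tM_s(E)\,ds\le C(\theta t)^{1-\gamma}+tM_{\theta t}(E).
\]
A sufficiently small fixed $\theta$ gives the lower bound on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
(a) Fix a compact set $K$ and numbers $0<t\le t_0$ and $b>0$. Choose a non-negative $f\in C_c(E)$ with $f=1$ on $K$, and then $\eps>0$ such that $P_sf\ge1/2$ on $K$ for $s\le\eps$. By the strong Markov property, a particle started at $x$ visits $K$ by time $b$ with probability at most
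\[
F(x):=\frac2\eps\int_0^{b+\eps}P_sf(x)\,ds .
\]
For $s\ge t$, each point of $\Xi_s$ is reached by a path from $\Xi_t$. So Theorem~\ref{T:density} gives
\[
\E\Bigl[\sup_{t\le s\le t+b}\#(\Xi_s\cap K)\Bigr]\le\rho_t(F)\le\frac{128}{\eps t}\int_0^{t+b+\eps}\Gamma(P_sf)\,ds<\infty .
\]
Countably many choices of $K$, $t$ and $b$ suffice.

(b) Take $H_u=\frac12k_u\mu$, $m=\frac12G(t)\mu$ and $a_u=k_u/G(t)$. This shows that $\frac52G(t)\mu$ is a $t$-majorant. Since $\mu P_s\le\mu$, it satisfies \eqref{eq:far}, and Theorem~\ref{T:density} gives the stated inequality for non-negative test functions in $C_c(E)$. This implies the inequality of measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}]
Let $U$ be a relatively compact open set containing $\bar A$. Choose a continuous $\varphi:E\to[0,1]$ that equals $1$ on $\bar A$ and $0$ off $U$. Put $f:=\eps^{-1}\int_0^\eps P_r\varphi\,dr$, with $\eps$ so small that $\|f-\varphi\|_\infty\le1/4$. Since $\mu$ is excessive,
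\[
\mu(|P_sf-f|)\le\frac{2s}\eps\mu(\varphi)
\]
and
\[
\int\E^x\bigl[(f(X_s)-f(x))^2\bigr]\,\mu(dx)\le2\mu\bigl(f(f-P_sf)\bigr)\le\frac{4s}\eps\mu(\varphi).
\]
Let $F:=\Psi\circ f$, where $\Psi:[0,1]\to[0,1]$ is smooth, equals $1$ on $[0,1/4]$ and vanishes on $[3/4,1]$. Then $F=0$ on $\bar A$ and $F=1$ off $U$. Taylor's formula and the two estimates above give $\mu(|P_sF-F|)=O(s)$.

Consider the system of the first $n$ particles. By Theorem~\ref{T:local}(b),
\[
\rho_{2s}(F)\le\rho_s(P_sF)\le\rho_s(F)+C\,G(s),\qquad 0<s\le1,
\]
with $C$ independent of $n$. Moreover $\rho_s(F)\le\sum_{i\le n}P_sF(x_i)\to0$ as $s\downarrow0$. Hence
\[
\rho_t(F)\le\beta(t):=C\sum_{k\ge1}G(2^{-k}t),\qquad 0<t\le1.
\]
Since $G$ is non-decreasing, the hypothesis implies that $\beta(t)$ is finite and tends to $0$ with $t$. Letting $n\to\infty$ gives $\E[\#\Xi_t]\le\beta(t)+\rho_t(U)<\infty$.

Because $1-F\in C_0(E)$, for small $t$ we have $P_sF\ge1/2$ off $U$ for all $s\le t$. Apply the strong Markov property at the first time that one of the first $n$ particles is outside $U$, and let $n\to\infty$. This shows that
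\[
\prob\{\Xi_s\not\subseteq U\text{ for some }s\le t\}\le2\beta(t).
\]
So almost surely $\Xi_s\subseteq U$ for all small $s$, and $U$ may be an arbitrarily small neighborhood of $\bar A$. On the other hand, $\bar A$ is approximated by finite subsets of $A$, and the finitely many paths from such a subset are right-continuous at $0$. These two facts give the Hausdorff convergence.
\end{proof}

\section{A necessary and sufficient condition}\label{S:capacity}

Fix an initial set, a time $t>0$ and a Borel set $B$. In this section paths are restricted to $[0,t]$. A \emph{weight} is a family $w=(w_i)$ of bounded non-negative measurable functions of a path, all but finitely many of them zero, that vanish on paths ending outside $B$. Put
\[
\ell(w):=\sum_i\E[w_i(\zeta_i)],\qquad
e(w):=\sum_{i,j}\E\bigl[w_i(\zeta_i)w_j(\zeta_j);\ \zeta_i(t)=\zeta_j(t)\bigr],
\]
and $\Capa_t(B):=\sup_w\ell(w)^2/e(w)$, with $0/0=0$. Only the laws of single particles and of coalescing pairs enter this definition. The next theorem is modeled on the capacity estimates of Lyons \cite{Lyo} for percolation on trees and of Benjamini, Pemantle and Peres \cite{BPP} for Markov chains.

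\begin{theorem}[Capacity criterion]\label{T:cap}
For every Feller process,
\[
\Capa_t(B)\le\rho_t(B)\le2\Capa_t(B).
\]
The set $\Xi_t\cap B$ is almost surely finite if $\Capa_t(B)<\infty$, and almost surely infinite otherwise. In particular, $\Xi_t$ is almost surely finite for all $t>0$ if and only if $\Capa_t(E)<\infty$ for all $t>0$.
\end{theorem}

\begin{lemma}\label{L:stop}
Let $A$ be finite and let $I$ be a set of labels. Let $(\eta_l)_{l\notin I}$ be a coalescing system started from $(x_l)_{l\notin I}$, independent of $(\zeta_i)$. Stop each $\zeta_l$ and each $\eta_l$, $l\notin I$, when it first meets one of the paths $\zeta_i$, $i\in I$. Conditionally on $(\zeta_i)_{i\in I}$, the two families of stopped paths have the same law.
\end{lemma}

\begin{proof}
Treat the labels in $I$ first in the construction, and condition on their paths. In either family, call a label active until it is stopped. From any stopping time, the sites occupied by active labels move as independent copies of $X$, up to and including the next time at which two of them meet or one of them meets a conditioned path. For $\zeta$ this holds because each such site follows the independent path of its lowest label. For $\eta$ it holds by the strong Markov property, because a subfamily of a coalescing system is a coalescing system. Each such meeting reduces the number of active sites, so induction on this number proves the lemma.
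\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
For $z\in\Xi_t\cap B$, let $Z_z$ be the sum of $w_i(\zeta_i)$ over the labels with $\zeta_i(t)=z$. Then $\ell(w)=\E\sum_zZ_z$ and $e(w)=\E\sum_zZ_z^2$. The Cauchy--Schwarz inequality gives the lower bound.

For the upper bound we may take $A$ finite. A cluster is a maximal set of labels that have met. Let $k_i(s)$ be the number of other clusters that merge with the cluster of $i$ at time $s$, and put
\[
W_i:=\prod_{0<s\le t}\frac1{1+k_i(s)} .
\]
By induction over the mergers, the $W_i$ add up to $1$ over each cluster at time $t$. Define $q_i$ by $q_i(\zeta_i)=\E[W_i\mid\zeta_i]$. We claim that
\begin{equation}\label{eq:half}
\E[W_i\mid\zeta_i,\zeta_j]\ge\tfrac12q_i(\zeta_i)\qquad\text{for all }i,j.
\end{equation}

This is clear for $j=i$, so let $j\ne i$. Take an independent coalescing system $(\eta_l)_{l\ne i}$. Consider the labels $l$ for which $\eta_l$ first meets $\zeta_i$ at time $s$, and call two of them equivalent if their paths met strictly before $s$. Let $k(s)$ be the number of classes. Lemma~\ref{L:stop} with $I=\{i\}$ gives
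\[
q_i(\zeta_i)=\E\Bigl[\prod_s(1+k(s))^{-1}\Bigm|\zeta_i\Bigr].
\]
Conditioning on $\zeta_j$ as well does not change the right side. Define $k'(s)$ like $k(s)$, but using only those labels $l\ne j$ for which $\eta_l$ has not met $\zeta_j$ before $s$. Then $k'(s)\le k(s)$.

In the original system, at most one of the clusters that join the cluster of $i$ contains $j$. Any other cluster that joins at time $s$ consists of particles that have met neither $\zeta_i$ nor $\zeta_j$ before $s$. By Lemma~\ref{L:stop} with $I=\{i,j\}$, the numbers of these other clusters have, given $\zeta_i$ and $\zeta_j$, the same joint law as $(k'(s))_s$. The one extra cluster reduces the product by a factor of at most two. This proves \eqref{eq:half}.

Now take $w_i(\gamma):=q_i(\gamma)\one\{\gamma(t)\in B\}$. Then $\ell(w)=\rho_t(B)$, and \eqref{eq:half} gives
\[
e(w)\le2\sum_j\E\Bigl[w_j(\zeta_j)\sum_{i:\,\zeta_i(t)=\zeta_j(t)}W_i\Bigr]=2\ell(w).
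\]
So $\Capa_t(B)\ge\rho_t(B)/2$. The remaining assertions follow from Corollary~\ref{C:01}(a) and the monotonicity of $\#\Xi_t$.
\end{proof}

\section{The speed of coalescence for symmetric processes}\label{S:symmetric}

In this section $\mu$ is a Radon measure with full support, and $X$ has a continuous symmetric heat kernel with respect to $\mu$. By this we mean jointly continuous transition densities $p_s(x,y)=p_s(y,x)$ that satisfy the Chapman--Kolmogorov equations at every point. Put
\[
g_t(x):=\int_0^tp_s(x,x)\,ds .
\]

\begin{theorem}[Two-sided density estimate]\label{T:sym}
(a) If $g_1(x)=\infty$ for all $x$, then particles started at distinct points almost surely never meet.

\noindent
(b) Let $A$ be dense, let $B$ be open with $0<\mu(B)<\infty$, and let $0<t\le1$. Then
\[
\frac{\inf_xg_t(x)}{4t}\cdot\frac{\mu(\one_BP_t\one_B)^2}{\mu(B)}\ \le\ \rho_t(B)\ \le\ \frac{160\sup_xg_t(x)}t\,\mu(B).
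\]
\end{theorem}

\begin{corollary}[Dichotomy]\label{C:dich}
Let $A$ be dense, and suppose that $p_s(x,x)\asymp\phi(s)$ uniformly in $x\in E$ and $0<s\le1$.

\noindent
(a) If $\int_0^1\phi=\infty$, then no coalescence occurs. For each $0<t\le1$, almost surely every nonempty open set contains infinitely many points of $\Xi_t$.

\noindent
(b) If $\int_0^1\phi<\infty$, then almost surely $\Xi_t$ is locally finite for all $t>0$. For $B$ as in Theorem~\ref{T:sym}, $\rho_t(B)\asymp t^{-1}\int_0^t\phi$ as $t\downarrow0$. If $\mu(E)<\infty$, then almost surely
\[
\#\Xi_t\asymp\frac1t\int_0^t\phi(s)\,ds\qquad\text{as }t\downarrow0 .
\]
\end{corollary}

In particular, $\#\Xi_t\asymp t^{-d/\alpha}$ almost surely under the hypotheses of \cite[Theorem 3.1]{EMS}.

\begin{lemma}\label{L:meet}
For $x,y\in E$ and $0\le a<b$,
\[
\E^{x,y}[g_{2(b-T)}(X_T);\ a\le T<b]\le2\int_a^bp_{2r}(x,y)\,dr .
\]
Consequently, for all $x\in E$ and $t>0$,
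\begin{equation}\label{eq:meet}
\int\E^{x,y}[g_t(X_T);\ T\le t]\,\mu(dy)\le4t .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry and the Chapman--Kolmogorov equations, $p_{2(r-s)}(X_s,Y_s)$, $0\le s<r$, is a non-negative right-continuous martingale. Optional stopping gives
\[
\E^{x,y}[p_{2(r-T)}(X_T,X_T);\ T<r]\le p_{2r}(x,y).
\]
Integrate over $r\in[a,b]$ to get the first assertion. For the second, take $a=0$ and $b=2t$, and integrate over $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sym}]
(a) Here $g_u\equiv\infty$ for every $u>0$. The first bound in Lemma~\ref{L:meet} is finite when $a>0$, so $\prob^{x,y}\{0<T<\infty\}=0$. If $x\ne y$, then $T>0$ by right-continuity.

(b) The upper bound is Theorem~\ref{T:local}(b). For the lower bound, note first that $(x,y)\mapsto\prob^{x,y}\{T\le t\}$ is upper semicontinuous. Indeed, the law of a Feller process on Skorokhod space is weakly continuous in the starting point \cite[Theorem 4.2.5]{EK}. The functional $\inf_{s\le t}d(X_s,Y_s)$ is continuous at paths with no jump at $t$, and by \eqref{eq:qlc} it vanishes, up to a null set, exactly when $T\le t$. Note also that $P_t\one_B$ is lower semicontinuous.

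Choose measures $\nu_k$, supported by finite subsets of $A$, that converge weakly to the restriction of $\mu$ to $B$. Let $w^k_i(\gamma):=\nu_k(\{x_i\})\one\{\gamma(t)\in B\}$. Then $\liminf_k\ell(w^k)\ge\mu(\one_BP_t\one_B)>0$. By \eqref{eq:meet},
\[
\limsup_ke(w^k)\le\int_B\!\int_B\prob^{x,y}\{T\le t\}\,\mu(dy)\,\mu(dx)\le\frac{4t\,\mu(B)}{\inf_xg_t(x)} .
\]
Now apply the lower bound in Theorem~\ref{T:cap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dich}]
Part (a) follows from Theorem~\ref{T:sym} and Corollary~\ref{C:01}(a). In part (b), local finiteness is Theorem~\ref{T:local}(b). The estimate of $\rho_t(B)$ follows from Theorem~\ref{T:sym}(b), since $\mu(\one_BP_t\one_B)\to\mu(B)$ by right-continuity of the paths. For the last assertion take $B=E$ and use Corollary~\ref{C:01}(b), whose conclusion is trivially true for finite $A$.
\end{proof}

\section{Failure of instantaneous coalescence}\label{S:counter}

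By Theorem~\ref{T:finite}, a bound $p_s(x,y)\le C\phi(s)$ with respect to a probability measure forces instantaneous coalescence when $\int_0^1\phi<\infty$. We now show that this test cannot be improved, even for symmetric processes on compact spaces that satisfy \eqref{eq:quick}. For a symmetric heat kernel, $\|p_s\|_\infty=\sup_xp_s(x,x)$ is non-increasing and log-convex in $s$, so we consider functions $\phi$ with these properties.

\begin{theorem}[Optimality of the integral test]\label{T:counter}
Let $\phi:(0,\infty)\to[1,\infty)$ be non-increasing and log-convex, with $\int_0^1\phi=\infty$. There is a Feller process on a compact metric space with the following properties.
\begin{itemize}
\item[(i)] It has a continuous symmetric heat kernel with respect to a probability measure, and $p_s(x,y)\le9\phi(s)$ for all $s,x,y$.
\item[(ii)] It satisfies \eqref{eq:quick}.
\item[(iii)] For a dense initial set, almost surely $\Xi_t$ is infinite for all $t>0$.
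\end{itemize}
\end{theorem}

\begin{proof}
We use a hierarchical semigroup of the kind studied in \cite{BGPW}.

\smallskip\noindent
\textbf{Step 1: the rates.} For $k\ge1$ put
\[
\lambda_k:=\sup_{s>0}\frac1s\log^+\frac{2^k}{\phi(s)},\qquad\theta_k:=2\lambda_k,
\]
and let $\theta_0:=0$. The $\lambda_k$ are finite because $\phi(0+)=\infty$ and $\phi\ge1$, and they increase to infinity. Since $e^{-\lambda_ks}\le2^{-k}\phi(s)$,
\begin{equation}\label{eq:rates}
\sum_{k\ge1}2^ke^{-\theta_ks}\le\sum_{k\ge1}\min\{2^k,2^{-k}\phi(s)^2\}\le4\phi(s).
\end{equation}
Suppose that $\phi(s)\ge2$. By log-convexity there are $a\ge2$ and $b\ge0$ such that $ae^{-br}\le\phi(r)$ for all $r>0$, with equality at $r=s$. If $2^k\le a<2^{k+1}$, then $\lambda_k\le b$, and so $\phi(s)\le2^{k+1}e^{-\lambda_ks}$. Integrating over small $s$ and changing variables gives
\begin{equation}\label{eq:diverge}
\sum_{k\ge1}\int_0^12^ke^{-\theta_ks}\,ds=\infty .
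\end{equation}
For each $n\ge2$ we can therefore choose $K_n>n$ such that
\[
\gamma_n:=\sum_{k=n}^{K_n-1}\int_0^12^ke^{-\theta_ks}\,ds\ \ge\ 4n^22^ne^{2n\theta_{n-1}} .
\]

\smallskip\noindent
\textbf{Step 2: the process.} Let $E_n$ be disjoint copies of $\{0,1\}^{K_n-n}$, $n\ge2$. Let $E$ be the one-point compactification of their union, with added point $o$. Let $\mu$ give mass $1/2$ to $o$ and mass $2^{-K_n}$ to each point of $E_n$. Then $\mu(E_n)=2^{-n}$ and $\mu(E)=1$.

For $k\ge1$ define a partition $\mathcal Q_k$ of $E$ as follows. One cell is $\{o\}\cup\bigcup_{n>k}E_n$. For $2\le n\le k$, the set $E_n$ is divided according to its first $\min(k,K_n)-n$ coordinates. These partitions are nested, $\mathcal Q_1=\{E\}$, and the cells of $\mathcal Q_k$ are clopen and have mass at least $2^{-k}$. Let $\Pi_k$ be conditional expectation under $\mu$ given $\mathcal Q_k$, and put
\[
P_s:=\sum_{k\ge1}\bigl(e^{-\theta_{k-1}s}-e^{-\theta_ks}\bigr)\Pi_k,\qquad s>0 .
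\]
We have $\Pi_k\Pi_l=\Pi_{k\wedge l}$, and $\Pi_kf\to f$ uniformly for continuous $f$. So $(P_s)$ is a Feller semigroup. The kernel of $\Pi_k$ is continuous, symmetric and at most $2^k$, and that of $\Pi_1$ is $1$. The termwise bound in \eqref{eq:rates} shows that the series for $p_s$ converges uniformly when $s$ is bounded away from $0$, and that $p_s\le1+8\phi(s)$. This proves (i).

All points except $o$ are isolated, so \eqref{eq:quick} need only be checked at $o$. For $s\le t$,
\[
\prob^{o,y}\{T\le t\}\ge P_s(o,\{o\})\,P_s(y,\{o\}).
\]
The right side tends to $P_s(o,\{o\})^2$ as $y\to o$. This in turn tends to $1$ as $s\downarrow0$, because $\Pi_k(o,\{o\})\to1$. This proves (ii).

\smallskip\noindent
\textbf{Step 3: the survivors.} For $z\in E_n$ and $n\le k\le K_n$, the cell of $\mathcal Q_k$ containing $z$ has mass $2^{-k}$. Writing $P_s=\Pi_1+\sum_{k\ge1}e^{-\theta_ks}(\Pi_{k+1}-\Pi_k)$, we see that $g_n(z)\ge g_1(z)\ge\gamma_n$. Also $P_s(z,E_n)\ge e^{-\theta_{n-1}s}$. By the Markov property at dyadic times and right-continuity, a particle started in $E_n$ stays there throughout $[0,n]$ with probability at least $e^{-n\theta_{n-1}}$.

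A dense initial set contains $E_n$. Take $t=n$ and $B=E$ in Theorem~\ref{T:cap}. Give the particle from $x\in E_n$ the weight $\mu(\{x\})$ if its path stays in $E_n$, and let all other weights be zero. Then $\ell(w)\ge2^{-n}e^{-n\theta_{n-1}}$. By \eqref{eq:meet},
\[
e(w)\le\int_{E_n}\!\int_{E_n}\prob^{x,y}\{T\le n,\ X_T\in E_n\}\,\mu(dy)\,\mu(dx)\le\frac{4n2^{-n}}{\gamma_n}.
\]
Thus $\rho_n(E)\ge n$ for every $n\ge2$. Since $\rho_t(E)$ is non-increasing, it is infinite for every $t$. Now (iii) follows from Corollary~\ref{C:01}(a) and the monotonicity of $\#\Xi_t$.
\end{proof}

Our last example shows that, on a non-compact space, condition \eqref{eq:far} cannot be replaced by local finiteness of $\Gamma$.

\begin{example}
Let $E$ be the disjoint union of $\mathbb N$ and a circle $\mathbb T$. A particle at $n$ jumps at rate $1/n$ to a uniformly distributed point of $\mathbb T$, and then performs Brownian motion there. This process is Feller and satisfies \eqref{eq:quick}. For $u\le1$ its envelope is at most counting measure on $\mathbb N$ plus $Cu^{-1/2}$ times Lebesgue measure on $\mathbb T$. So it has a $1$-majorant that is a Radon measure.

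Take $A\supseteq\mathbb N$ and $0<\eps<t$. For $n\le N$, give the particle from $n$ the weight $1$ if it enters $\mathbb T$ during $[t-\eps,t]$, and let all other weights be zero. Then $\ell(w)\to\infty$ as $N\to\infty$. Moreover $e(w)\le\ell(w)+\pi(\eps)\ell(w)^2$, where $\pi(\eps)$ is the probability that two Brownian motions started from independent uniform points meet within time $\eps$. Hence $\Capa_t(\mathbb T)\ge1/\pi(\eps)$, which tends to infinity as $\eps\downarrow0$. By Theorem~\ref{T:cap}, for each $t>0$ the set $\Xi_t\cap\mathbb T$ is almost surely infinite.
\end{example}

\end{document}
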